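\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Apolar}{\operatorname{Apolar}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gor}{\operatorname{Gor}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Almost all Artinian Gorenstein algebras are cubic}
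\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest family of Artinian Gorenstein algebras of any sufficiently
large length $\ell$. For even $\ell$ it consists of the local algebras with
Hilbert function $(1,m,m,1)$, and for odd $\ell$ one adds a reduced point. This
gives the exact dimension of the Gorenstein locus of the Hilbert scheme of $\ell$
points on $\mathbb{A}^N$ for $N\geq \ell/2-1$. When $\ell$ grows like any power
of $N$, apart from a discrete set of transitional exponents, we determine this
dimension asymptotically. It is attained by unions of compressed algebras of odd
socle degree. The results hold in every characteristic.
\end{abstract}
{\small\textbf{MSC classes:} 13H10 (Primary), 14C05, 14N07 (Secondary)}

\tableofcontents

\section{Introduction}

Artinian Gorenstein algebras can be listed up to isomorphism only in small
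cases; see \cite{Je17} and the references there. Moduli appear quickly, and from
length $14$ on there are several irreducible families \cite{IE,CJN}. In large
length a classification has to start by deciding how many parameters there are
and which algebras account for them.

Let $\kk$ be an algebraically closed field of any characteristic. Algebras are
commutative and unital, and the \emph{length} of an algebra is its dimension over
$\kk$. Write $\Gor_\ell(\mathbb{A}^N)$ for the open subset of the Hilbert scheme
of $\ell$ points on $\mathbb{A}^N$ that parameterises Gorenstein quotients. We
study two problems.
\begin{enumerate}
\item What does a Gorenstein algebra in the largest family of length $\ell$ look
like?
\item What is the dimension of $\Gor_\ell(\mathbb{A}^N)$?
\end{enumerate}

Lower bounds come from Iarrobino's compressed algebras \cite{Ia84}. Whether they
can be improved is related to the questions collected in \cite{Je24} and to the
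dimensions of cactus varieties \cite{BB,BJMR}. For upper bounds the closest result
is Poonen's theorem \cite{Po}: the variety of all algebra structures on $\kk^\ell$
has dimension $\frac{2}{27}\ell^3+O(\ell^{8/3})$. For fixed $N$, the order of
growth of the dimension of the whole Hilbert scheme was found in \cite{BI}. To our
knowledge even the leading term was unknown in the Gorenstein case.

Put
\[
s(m)=\frac{m(m+1)(m-7)}{6}-1 .
\]
Our results are the following.
\begin{enumerate}
\item We solve both problems exactly when $\ell$ is large and there are enough
variables.

\begin{thm}\label{thm:exact}
There is an absolute constant $\ell_0$ with the following property. Let
$\ell\geq\ell_0$, $m=\lfloor \ell/2\rfloor-1$ and $N\geq m$. Then
\[
\dim\Gor_\ell(\mathbb{A}^N)=N\ell+s(m).
\]
Exactly one irreducible component has this dimension. Its general point is a
local algebra with Hilbert function $(1,m,m,1)$ if $\ell$ is even, and the product
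of such an algebra with $\kk$ if $\ell$ is odd. Every other component has
dimension at most $N\ell+s(m)-m^2/20$.
\end{thm}

In particular, Gorenstein algebras of length $\ell$ depend on
$\ell^3/48+O(\ell^2)$ parameters. Algebras with Hilbert function $(1,m,m,1)$ are
isomorphic to their associated graded algebras; this is due to Elias and Rossi
\cite{ER} in characteristic zero and to Jelisiejew \cite[Proposition~1.1]{Je17} in
characteristics other than $2$ and $3$. In these characteristics, therefore,
almost all Gorenstein algebras of large even length are canonically graded, and
they are classified by cubic hypersurfaces in $\mathbb{P}^{m-1}$ up to projective
equivalence. This contrasts with the situation for fixed embedding dimension and
socle degree, where a general algebra is rarely canonically graded \cite{Je17}.

\item With fewer variables, higher socle degrees take over one at a time. For
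$k\geq1$ and $x>0$ put
$g_k(x)=\lfloor x\rfloor+(x-\lfloor x\rfloor)^{2+1/k}$.

\begin{thm}\label{thm:asymptotic}
Fix $k\geq1$. Let $N\to\infty$, and let $\ell=\ell(N)$ satisfy
\[
N^{k^2/(k+1)}=o(\ell),\qquad \ell=o\bigl(N^{(k+1)^2/(k+2)}\bigr).
\]
Then
\[
\dim\Gor_\ell(\mathbb{A}^N)=(1+o(1))\;
g_k\!\left(\frac{k!\,\ell}{2N^k}\right)\frac{N^{2k+1}}{(2k+1)!}.
\]
\end{thm}

This value is attained by unions of apolar algebras of general polynomials of
degree $2k+1$, that is, of compressed algebras of socle degree $2k+1$. The ranges
for $k=1,2,3,\ldots$ are adjacent and are separated by the exponents
$\frac12,\frac43,\frac94,\frac{16}5,\ldots$. For $\ell=o(N^{1/2})$ the dimension
is $(1+o(1))N\ell$ by Theorem~\ref{thm:exact}. So every polynomial rate of growth
is covered, except for the transitional ones.

\item We compute the dimensions of cactus varieties of Veronese varieties in a
large range. In particular, the lower bound of Bernardi, Jelisiejew, Macias
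Marques and Ranestad \cite{BJMR} is sharp for large even $\ell\leq 2N$; see
Corollary~\ref{cor:cactus}.
\end{enumerate}

Both proofs start from an idea that Sims \cite{Si} used to count $p$-groups and
Poonen adapted to algebras: first fix the action of a small subalgebra, which
costs few parameters, and then count what remains. We choose the subalgebra by the
theorem of Eakin and Sathaye \cite{ES}. The Gorenstein property enters in two
ways. For Theorem~\ref{thm:exact} we isolate the part of a local algebra
responsible for the terms of degree at least four in its dual socle generator, and
show that it yields fewer parameters per unit of length than the cubic terms do.
For Theorem~\ref{thm:asymptotic} we show that tangent vectors to a component
almost vanish both on the small subalgebra and on its orthogonal complement. One
of these two spaces has at least half the length, which produces the factor $2$ in
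the formula.

Section~\ref{sec:theory} contains the tools and the main estimate for local
algebras, Proposition~\ref{prop:local}. The theorems are proved in
Section~\ref{sec:applications}. The following questions are not settled here.
\begin{enumerate}
\item What is the least $\ell_0$ for which the dimension formula of
Theorem~\ref{thm:exact} holds? Our estimates give a very large value.
\item What is the leading constant when $\ell$ has the order of $N^{k^2/(k+1)}$,
for $k\geq2$?
\item At the opposite extreme, \cite{Je17} asks for rigid Gorenstein algebras and
for the Hilbert functions with finitely many isomorphism types. We only record a
necessary condition, in Remark~\ref{rem:rigid}.
\end{enumerate}

\section{Preliminaries and theoretical results}\label{sec:theory}

\subsection{Inverse systems and classes of algebras}

Let $S=\kk[\alpha_1,\ldots,\alpha_N]$ and let $\mm$ be the ideal of the origin.
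For a linear functional $\varphi$ on $S$ put
\[
\Ann(\varphi)=\{a\in S\mid \varphi(aS)=0\},\qquad
\Apolar(\varphi)=S/\Ann(\varphi).
\]
The finite Gorenstein quotients $A$ of $S$ are exactly the finite algebras of this
form. The pairing $(a,b)\mapsto\varphi(ab)$ on $A$ is nondegenerate, and the
functionals defining a given $A$ form a nonempty open subset of $A^\vee$.

The functionals that vanish on a power of $\mm$ form the divided power ring $P$,
on which $S$ acts by contraction. They define the quotients supported at the
origin, and $\Apolar(f)\simeq Sf$ for $f\in P$. For $y\in P_1$, the functional
$\exp(y)=\sum_i y^{[i]}$ is evaluation at the point $y$. See \cite{IK,Je17} for
these facts.

Let $\Tab_\ell$ be the variety of commutative, associative, unital multiplications
on $\kk^\ell$. A \emph{class} is a $\GL_\ell$-stable constructible subset
$\cC\subseteq\Tab_\ell$. Its \emph{excess} is
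\[
\exc\cC=\dim\cC-\ell^2 .
\]
Write $\cC(\mathbb{A}^N)$ for the set of points of the Hilbert scheme whose algebra
lies in $\cC$. The following lemma is standard; compare \cite{Po}.

\begin{lem}\label{lem:excess}
We have $\dim\cC(\mathbb{A}^N)\leq N\ell+\exc\cC$, with equality if every algebra
in $\cC$ is generated by $N$ elements. If $\cC$ lies in the closure of $\cC'$, then
$\cC(\mathbb{A}^N)$ lies in the closure of $\cC'(\mathbb{A}^N)$. The class of
products $A_1\times\cdots\times A_p$ with $A_i\in\cC_i$ has excess
$\sum\exc\cC_i$.
\end{lem}

\begin{proof}
The pairs consisting of a multiplication and a generating $N$-tuple form an open
subset of $\Tab_\ell\times(\kk^\ell)^N$, and this subset is a $\GL_\ell$-torsor
over the Hilbert scheme. This gives the first two claims. For the third take $N$
large. The tuples of pairwise disjoint subschemes are dense in
$\prod\cC_i(\mathbb{A}^N)$, because we may translate, and taking unions has finite
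fibres.
\end{proof}

\begin{example}[cubic algebras]\label{ex:cubic}
Let $\cK_n$ be the class of local Gorenstein algebras with Hilbert function
$(1,n,n,1)$. Take $N=n$. The members supported at the origin are the algebras
$\Apolar(f)$, with $f$ in a nonempty open subset of $P_{\leq3}$. Hence $\cK_n$ is
irreducible. Allowing for the choice of $f$ and for translations, we get
\[
\exc\cK_n=\binom{n+3}{3}-(2n+2)+n-n(2n+2)=s(n).
\]
\end{example}

\subsection{Two classical bounds}

We use the following theorem of Eakin and Sathaye \cite[Theorem~1]{ES}. Let $J$ be
an ideal in a Noetherian local ring with infinite residue field. If $J^i$ is
generated by fewer than $\binom{i+r}{r}$ elements, then
$J^i=(y_1,\ldots,y_r)J^{i-1}$ for some $y_1,\ldots,y_r\in J$. When $J$ is the
maximal ideal of a local $\kk$-algebra with residue field $\kk$, the conclusion
depends only on the classes of the $y_j$ in $J/J^2$ and is an open condition on
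them.

\begin{lem}\label{lem:generate}
Let $A=S/I$ have length $\ell<\binom{r+k+1}{r}$, and let $C\subseteq S$ be
generated by $r$ general linear forms. Then $C\cdot S_{\leq k}\to A$ is
surjective.
\end{lem}

\begin{proof}
The forms separate the points of the support, so the image of $C$ contains the
idempotents of $A$. We may thus assume that $A$ is local, and after a translation
that it is supported at the origin. By the theorem just quoted, the forms generate
an ideal of $A$ containing $\mm_A^{k+1}$. Now apply Nakayama's lemma over $C$.
\end{proof}

\begin{lem}\label{lem:macaulay}
Let $i\geq j\geq1$ and let $\mathcal D$ be a set of $h$ monomials of degree $j$.
The number of monomials of degree $i$ all of whose divisors of degree $j$ lie in
$\mathcal D$ is at most $\bigl((j!\,h)^{1/j}+i\bigr)^i/i!$. It is zero if $h=0$.
\end{lem}

\begin{proof}
Divide the polynomial ring by the monomials of degree $j$ outside $\mathcal D$. Let
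$H$ be the Hilbert function of the quotient and put $y=\lceil(j!\,h)^{1/j}\rceil$.
Then $H(j)=h\leq\binom{y+j-1}{j}$. Macaulay's theorem \cite[Theorem~4.2.10]{BH}
gives $H(i)\leq\binom{y+i-1}{i}$.
\end{proof}

\subsection{Local Artinian Gorenstein algebras}

There are only finitely many local Gorenstein algebras of a given length with
$\mm_A^3=0$. Their class has excess at most $0$.

Let now $A$ be local Gorenstein of length $\ell$ with $\mm_A^3\neq0$, and let
$\mathfrak a$ be the annihilator of $\mm_A^2$. Define
\[
n=\dim \frac{\mm_A}{\mm_A^2+\mathfrak a},\qquad
q=\dim \frac{\mathfrak a}{\mm_A^2\cap\mathfrak a},\qquad
\eta=\dim \frac{\mm_A^2}{\mm_A^2\cap\mathfrak a}.
\]
These numbers are a coarse version of Iarrobino's symmetric decomposition
\cite{Ia94}. The embedding dimension of $A$ is $n+q$. Since
$\mathfrak a=(\mm_A^2)^\perp$, the space
$\mm_A^2\cap\mathfrak a=(\mm_A^2+\mathfrak a)^\perp$ has dimension $n+1$. Hence
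\begin{equation}\label{eq:length}
\ell=2n+2+q+\eta .
\end{equation}
Denote the class of these algebras by $\cC(n,q,\eta)$. We have $\eta=0$ if and only
if $\mm_A^4=0$, and $\cC(n,0,0)=\cK_n$.

\begin{lem}\label{lem:quadric}
$\exc\cC(n,q,\eta)\leq\exc\cC(n,0,\eta)$.
\end{lem}

\begin{proof}
Let $A\in\cC(n,q,\eta)$, and let $Z$ be a complement to $\mm_A^2\cap\mathfrak a$ in
$\mathfrak a$. The pairing is nondegenerate on $Z$, and $Z\mm_A$ lies in the socle.
Put $\mm'=\mm_A\cap Z^\perp$. Then
\[
\mm_A=\mm'\oplus Z,\qquad Z\mm'=0,\qquad \mm_A^2\subseteq\mm' .
\]
So $A'=\kk\oplus\mm'$ is a subalgebra with the same socle as $A$. That socle lies
in $\mm_A^3=\mm'^3$, so $\mm'^2=\mm_A^2$ and $A'\in\cC(n,0,\eta)$.

The multiplication of $A$ is thus given by a decomposition $\kk^\ell=A'\oplus Z$, a
multiplication on $A'$, and a symmetric form on $Z$ with values in the socle.
Therefore
\[
\dim\cC(n,q,\eta)\leq 2q(\ell-q)+\dim\cC(n,0,\eta)+\binom{q+1}{2}.
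\]
The claim follows because $2q(\ell-q)+\binom{q+1}{2}\leq\ell^2-(\ell-q)^2$.
\end{proof}

The next estimate is the core of Theorem~\ref{thm:exact}. It matters that its
error term is proportional to $\eta$.

\begin{prop}\label{prop:local}
Let $\ell=2n+2+q+\eta$ and $h=\min(n,\eta)$. Then
\[
\exc\cC(n,q,\eta)\leq s(n)+\frac{\eta h^2}{6}+7\eta\,\ell^{3/2}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:quadric} and Example~\ref{ex:cubic} we may assume that $q=0$ and
$\eta\geq1$. Take $N=n$ and write $V=S_1$. Consider the $f\in P$ with
$\Apolar(f)\in\cC(n,0,\eta)$. Let $\mu$ be the dimension of the constructible set
formed by their restrictions $\psi=f|_{\mm^4}$. Each $f$ is determined by $\psi$
and an element of $P_{\leq3}$, so
\[
\exc\cC(n,0,\eta)\leq\binom{n+3}{3}+\mu-\ell+n-n\ell\leq s(n)+\mu .
\]
It remains to bound $\mu$.

Given $\psi$, let $\mathfrak r=\{a\in\mm^2\mid\psi(a\mm^2)=0\}$ and
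$E=\mm^2/\mathfrak r$. Then $E$ is an $S$-module of length $\eta$, and
$\langle a,b\rangle=\psi(ab)$ is a nondegenerate form on it. Put
$r=\min(n,\lceil\sqrt{2\eta}\,\rceil)$. The theorem of Eakin and Sathaye, applied
to $S/\mathfrak r$, gives independent linear forms $y_1,\ldots,y_r$ with
$E=\sum y_jV+\sum y_jE$. Iterating, we see that $E$ is spanned by the spaces $uV$,
where $u\neq1$ runs over the monomials in $y_1,\ldots,y_r$.

Order these monomials first by degree and then lexicographically. For each $u$
choose a subset $H_u\subseteq\{1,\ldots,n\}$ such that the elements $u\alpha_i$
with $i\in H_u$ form a basis of
\[
\sum_{1<u'\leq u}u'V\Big/\sum_{1<u'<u}u'V ,
\]
the sums being taken in $E$. Together these elements form a basis of $E$. Thus
$\sum|H_u|=\eta$ and $|H_u|\leq h$. Since $uV=0$ in $E$ for $\deg u>\eta$, there
are finitely many possible collections $(H_u)$. Fix one and record the following
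scalars:
\begin{enumerate}
\item[(a)] the coefficients of $y_1,\ldots,y_r$;
\item[(b)] in the chosen basis of $E$, the coordinates of all $y_j\alpha_i$ and the
matrices of all $y_j$;
\item[(c)] the values $\psi(u\alpha_i\alpha_{i'}\alpha_{i''})$ for
$i\leq i'\leq i''$ in $H_u$.
\end{enumerate}

We claim that they determine $\psi$. For $u\neq 1$ consider the symmetric trilinear
form $\tau_u(v,v',v'')=\psi(uvv'v'')$ on $V$. The data (b) express each $u\alpha_i$,
modulo $\mathfrak r$, through basis elements $u'\alpha_{i'}$ with $u'\leq u$. Since
$\psi(\mathfrak r\,v'v'')=0$, we can use this expression in each argument of
$\tau_u$ in turn. By induction on $u$, the data (b) and (c) determine every
$\tau_u$.

The forms $\tau_u$ in turn determine:
\begin{itemize}
\item the form on $E$, because $\langle uv,u'v'\rangle=\tau_{u''}(y_j,v,v')$
whenever $uu'=u''y_j$;
\item the class of $vv'$ in $E$, because $\langle vv',uv''\rangle=\tau_u(v,v',v'')$;
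\item the action of $V$ on $E$, because
$\langle v\cdot uv',u'v''\rangle=\tau_{uu'}(v,v',v'')$.
\end{itemize}
So they determine the surjection $\mm^2\to E$ together with the form on $E$, and
hence $\psi$. This proves the claim.

The recorded scalars are constructible functions of $(\psi,y_1,\ldots,y_r)$, so
$\mu$ is at most their number:
\[
\mu\leq r(n+n\eta+\eta^2)+\sum_u\binom{|H_u|+2}{3}
\leq 6\eta\,\ell^{3/2}+\frac{\eta(h+1)(h+2)}{6}.
\]
Here we used $r\leq2\sqrt\ell$ and $n,\eta\leq\ell$. The proposition follows.
\end{proof}

In odd length, two classes come too close to the cubic one to be separated from it
by this estimate. They turn out to be degenerations of it; compare the ray
families of \cite{CJN}.

\begin{lem}\label{lem:limits}
The classes $\cC(n,1,0)$ and $\cC(n,0,1)$ lie in the closure of the class of
products $A\times\kk$ with $A\in\cK_n$.
\end{lem}

\begin{proof}
Suppose that functionals $\varphi_t$ depend polynomially on $t$, and that
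$\dim\Apolar(\varphi_t)\leq\ell$ for all $t$, with equality at $t=0$. Choose $\ell$
monomials whose Gram matrix for $\varphi_0$ is invertible. For $t$ near $0$ they
form a basis of $\Apolar(\varphi_t)$, and the structure constants are regular in
$t$. So $\Apolar(\varphi_0)$ is a limit of the algebras $\Apolar(\varphi_t)$. We
apply this with $\ell=2n+3$.

By the proof of Lemma~\ref{lem:quadric}, an algebra in $\cC(n,1,0)$ has the form
$\Apolar(g+z^{[2]})$, where $\Apolar(g)\in\cK_n$ and $z$ is a new variable. Take
\[
\varphi_t=g+t^{-2}\bigl(\exp(tz)-1-tz\bigr).
\]
For $t\neq0$ the apolar algebra of $\varphi_t$ is
$\kk\times\Apolar(g-t^{-2}-t^{-1}z)$, and the second factor lies in $\cK_n$.

An algebra in $\cC(n,0,1)$ has $\mm_A^5=0$. So it is $\Apolar(f)$, where $f$ has
degree four in $n$ variables and $\Apolar(f_4)$ has a one-dimensional part of
degree two. By Macaulay's theorem and the symmetry of the Hilbert function,
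$f_4=y^{[4]}$ for a linear form $y$. Take
\[
\varphi_t=f_{\leq3}+t^{-4}\Bigl(\exp(ty)-\sum_{i\leq3}t^iy^{[i]}\Bigr).
\]
For $t\neq0$ the apolar algebra of $\varphi_t$ is the product of $\kk$ and the
apolar algebra of a polynomial of degree at most three in $n$ variables. The latter
has length at most $2n+2$. Equality holds for $t$ near $0$, and it forces the
Hilbert function $(1,n,n,1)$.
\end{proof}

\subsection{Tangent spaces}\label{ssec:tangent}

Let $\cZ$ be an irreducible component of $\Gor_\ell(\mathbb{A}^N)$ with its reduced
structure. It is stable under $\GL_N$. So, at a general point of $\cZ$, any $j$ of
the variables generate a subalgebra whose dimension $c(j)$ depends only on $j$. The
function $c$ is nondecreasing and at most $\ell$.

Fix such a general point $A=S/I=\Apolar(\varphi)$. Composition with $\varphi$
identifies $\operatorname{Hom}_S(I,A)$ with $(I/I^2)^\vee$. Put
\[
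\cT=\{\delta\in(S/I^2)^\vee\mid
\delta|_I=\varphi\circ\rho\ \text{ for some }\rho\in T_{[I]}\cZ\}.
\]
Then $\dim\cZ\leq\dim\cT$.

\begin{lem}\label{lem:tangent}
Let $B\subseteq S$ be generated by some of the variables. If $a\in I\cap B$, and
$\kappa\in S$ satisfies $\varphi(\kappa B)=0$, then $\delta(a\kappa)=0$ for all
$\delta\in\cT$.
\end{lem}

\begin{proof}
For large $D$, the map from $B_{\leq D}\otimes\mathcal O_\cZ$ to the universal
quotient has constant rank near $[I]$. As $\cZ$ is reduced, its kernel is a
subbundle there, so $a$ extends to a local section of this kernel. Hence $\rho(a)$
lies in the image of $B$ for every $\rho\in T_{[I]}\cZ$. Thus
$\delta(a\kappa)=\varphi(\rho(a)\kappa)=0$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The largest family}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\cK$ be the class $\cK_m$ if $\ell$ is even, and the class of products
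$A\times\kk$ with $A\in\cK_m$ if $\ell$ is odd. By Example~\ref{ex:cubic} and
Lemma~\ref{lem:excess}, the set $\cK(\mathbb{A}^N)$ is irreducible of dimension
$N\ell+s(m)$.

Gorenstein algebras of length $\ell$ fall into finitely many classes according to
the lengths and the invariants $(n,q,\eta)$ of their local factors. By
Lemma~\ref{lem:excess} it suffices to show that, for large $\ell$, each of these
classes lies in the closure of $\cK$ or has excess at most $s(m)-m^2/20$. We will
use the inequality
\begin{equation}\label{eq:difference}
s(m)-s(n)\geq j\left(\frac{m^2+mn+n^2}{6}-2m-2\right),
\qquad j=m-n,\quad 0\leq n\leq m .
\end{equation}

\emph{Local algebras.} Those with $\mm_A^3=0$ have excess at most $0$. Consider
$\cC(n,q,\eta)$. By \eqref{eq:length} we have $n\leq m$. If $n=m$, then
$q+\eta\leq1$, and the class lies in the closure of $\cK$ by
Lemma~\ref{lem:limits}.

Suppose that $j=m-n\geq1$, and put $h=\min(n,\eta)$. From $2n+\eta\leq2m+1$ we get
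$\eta\leq3j$ and $h\leq(2m+1)/3$. Since $h\leq n$,
\[
m^2+mn+n^2-3h^2\geq(m+2h)(m-h)\geq\frac{m(m-1)}{3}.
\]
Proposition~\ref{prop:local} and \eqref{eq:difference} now give
\[
s(m)-\exc\cC(n,q,\eta)\geq
j\left(\frac{m(m-1)}{18}-2m-2-21\,\ell^{3/2}\right).
\]
For large $\ell$ this is at least $m^2/20$.

\emph{Products.} By the local case, every class of local Gorenstein algebras of
large length $\lambda$ has excess at most
$s(\lfloor\lambda/2\rfloor-1)\leq\lambda^3/48$. So there is an absolute constant
$c_0$ such that the bound $\lambda^3/48+c_0$ holds for all $\lambda$. A local
factor of length $\lambda\leq\ell/2$ therefore contributes at most
$\lambda(\ell^2/192+c_0)$ to the excess.

If all factors have length at most $\ell/2$, the total excess is at most
$\ell^3/192+c_0\ell$, which is small enough. Otherwise let $\lambda>\ell/2$ be the
length of the largest factor, with $\lambda<\ell$, and write
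$\lfloor\lambda/2\rfloor-1=m-j$. If $j=0$, then $\ell$ is odd, the only other
factor is $\kk$, and we are done by the local case. If $j\geq1$, then
$\ell-\lambda\leq3j$. By \eqref{eq:difference} the total excess is at most
\[
s(m-j)+3j\left(\frac{\ell^2}{192}+c_0\right)
\leq s(m)-j\left(\frac{m^2}{6}-\frac{m^2}{16}-O(m)\right).
\]
For large $\ell$ this is at most $s(m)-m^2/20$.
\end{proof}

\subsection{Compressed algebras and the asymptotic dimension}

We now prove Theorem~\ref{thm:asymptotic}. Implied constants depend only on $k$.
Put
\[
x=\frac{k!\,\ell}{2N^k},\qquad
\Psi=g_k(x)\,\frac{N^{2k+1}}{(2k+1)!},\qquad
\nu=\min(N,\ell^{1/k}).
\]
Then $\Psi$ and $\ell\nu^{k+1}$ have the same order of magnitude. The hypotheses on
$\ell$ imply that
\begin{equation}\label{eq:small}
\ell N^k=o(\Psi),\qquad \ell^{2+1/(k+1)}=o(\Psi),\qquad \ell^{1/(k+1)}=o(\nu).
\end{equation}

\begin{proof}[Proof of the lower bound]
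This is Iarrobino's construction \cite{Ia84}. A polynomial of degree $2k+1$ in $n$
variables has an apolar algebra of length at most $2\binom{n+k}{k}$. Indeed, it has
at most $\binom{n+k}{k}$ independent partials of order at most $k$, and its other
partials have degree at most $k$. General polynomials therefore give a family of
ideals of dimension at least $\binom{n+2k+1}{n}-2\binom{n+k}{k}$.

Take $\lfloor x\rfloor$ such algebras with $n=N-k$. Take one more with
$n=\lfloor(x-\lfloor x\rfloor)^{1/k}N\rfloor-k$, if this number is positive. Their
total length is at most $\ell$. Place them at distinct points and add reduced
points to reach length $\ell$. The resulting family has dimension at least
$(1-o(1))\Psi$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix an integer $t\geq2$ and a component $\cZ$, and use the notation of
Section~\ref{ssec:tangent}. We show that, uniformly in $\cZ$,
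\begin{equation}\label{eq:goal}
\dim\cT\leq\bigl(1+O(1/t)+o(1)\bigr)\Psi\qquad(N\to\infty).
\end{equation}
Since $t$ is arbitrary, this proves the theorem.

\medskip\noindent\emph{Step 1: a small subalgebra.}
Put $T=t^{k+2}$ and $r_0=\lceil((k+1)!\,T\ell)^{1/(k+1)}\rceil$. By
\eqref{eq:small} we have $(k+2)^Tr_0\leq\nu$ for large $N$. Since $c$ is
nondecreasing and at most $\ell$, one of the numbers $r=(k+2)^ir_0$ with
$0\leq i<T$ satisfies
\begin{equation}\label{eq:stable}
c((k+2)r)-c(r)\leq\ell/T .
\end{equation}
Fix this $r$. Note that $r^{k+1}\geq T\ell$, that $\binom{r+k+1}{r}>\ell$, and that
$r\ell^2=o(\Psi)$.

Call $\alpha_1,\ldots,\alpha_r$ the \emph{low} variables and the others the
\emph{high} variables. Let $C=\kk[\alpha_1,\ldots,\alpha_r]$. By
Lemma~\ref{lem:generate} and the $\GL_N$-stability of $\cZ$, we may choose the
general point $A=S/I$ so that $C\cdot S_{\leq k}\to A$ is surjective.

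Write each monomial as $uw$, with $u$ in the low and $w$ in the high variables.
Order monomials first by $\deg w$, and break ties by the graded lexicographic
order. A monomial is \emph{standard} if it is not the leading monomial of an
element of $I$. The $\ell$ standard monomials span a complement $M$ to $I$ in $S$.
All of them have $\deg w\leq k$, and exactly $c(r)$ of them have $w=1$. Put
\[
K=\{\kappa\in M\mid\varphi(\kappa C)=0\},\qquad \dim K=\ell-c(r).
\]

For a high variable $\alpha$, let $D_\alpha$ be the number of standard monomials
divisible by $\alpha$. Then $\sum D_\alpha\leq k\ell$. Choose
$\min(N-r,\lceil t\nu\rceil)$ high variables with the largest $D_\alpha$. Call them
\emph{common} and call the remaining high variables \emph{rare}. If a rare variable
$\alpha$ exists, then $\nu=\ell^{1/k}$ and
\begin{equation}\label{eq:rare}
D_\alpha\leq k\nu^{k-1}/t .
\end{equation}

\medskip\noindent\emph{Step 2: two subspaces on which $\cT$ almost vanishes.}
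Let $\cN_1=C\cdot M\cdot M$. Let $\cN_2$ be spanned by the products $\kappa w$, where
$\kappa\in K$ and $w$ is a monomial of degree $k+1$ in the common variables.

For a low variable $\alpha_j$ and a standard monomial $\sigma$, let
$b_{j,\sigma}\in I$ be the difference between $\alpha_j\sigma$ and its
representative in $M$. Then $CM=M+\sum Cb_{j,\sigma}$. Also
$b_{j,\sigma}S\subseteq b_{j,\sigma}M+I^2$. Thus $\cN_1$ is contained in
$M\cdot M+\sum b_{j,\sigma}M+I^2$. Vanishing on $\cN_1$ therefore imposes at most
$(r+1)\ell^2=o(\Psi)$ linear conditions on $\cT$.

For $\cN_2$, divide the common variables into at most $3t\nu/r$ blocks of size at
most $r$. Fix a $(k+1)$-tuple of blocks. Let $W$ be spanned by the products of one
variable from each of them, so that $\dim W\leq r^{k+1}$. Let $B$ be generated by
these blocks and the low variables.

By \eqref{eq:stable}, the space $K_B=\{\kappa\in K\mid\varphi(\kappa B)=0\}$ has
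codimension at most $\ell/T$ in $K$. The space $W\cap I$ has codimension at most
$\ell$ in $W$. By Lemma~\ref{lem:tangent}, all of $\cT$ vanishes on
$K_B\cdot(W\cap I)$. So vanishing on $K\cdot W$ imposes at most
\[
\frac{\ell}{T}\,r^{k+1}+\ell^2\leq\frac{2\ell r^{k+1}}{T}
\]
conditions on $\cT$. Summing over the tuples of blocks, we find that vanishing on
$\cN_2$ imposes at most $2(3t\nu)^{k+1}\ell/T=O(\Psi/t)$ conditions.

Call a monomial \emph{free} if it is not the leading monomial of an element of
$I^2+\cN_1+\cN_2$. The free monomials span $S/(I^2+\cN_1+\cN_2)$. Hence
\begin{equation}\label{eq:free}
\dim\cT\leq\#\{\text{free monomials}\}+O(\Psi/t)+o(\Psi).
\end{equation}

\medskip\noindent\emph{Step 3: counting free monomials.}
Let $uw$ be free. It is not a product of two nonstandard monomials, so
$\deg w\leq2k+1$.

Suppose first that $\deg w\leq2k$. Write $w=w_1w_2$ with both factors of degree at
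most $k$. They are not both standard, since $uw\notin\cN_1$. Say $w_1$ is
nonstandard; then $uw_2$ is standard. So there are at most
$\ell\binom{N+k}{k}=o(\Psi)$ such monomials.

Suppose now that $\deg w=2k+1$. For every divisor $w'$ of $w$ of degree $k$, the
monomial $w/w'$ is nonstandard. Hence $uw'$ is standard. We distinguish two cases.

\emph{Some rare variable $\alpha$ divides $w$.} If $k=1$ this is impossible, because
$u\alpha$ would be standard, while $D_\alpha<1$ by \eqref{eq:rare}. Let $k\geq2$,
and let $D_{u,\alpha}$ be the number of monomials $w^\circ$ of degree $k-1$ in the
high variables for which $u\alpha w^\circ$ is standard. Apply
Lemma~\ref{lem:macaulay} to $w/\alpha$. For given $u$ and $\alpha$ there are
$O\bigl(D_{u,\alpha}^{2k/(k-1)}\bigr)$ possibilities for $w$. We have
$\sum_{u,\alpha}D_{u,\alpha}\leq k\ell$ and $D_{u,\alpha}\leq D_\alpha$. By
\eqref{eq:rare} the total is
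\[
O\Bigl(\ell\,(\nu^{k-1}/t)^{(k+1)/(k-1)}\Bigr)=O(\Psi/t).
\]

\emph{All variables of $w$ are common.} Then no $uw'$ as above is the leading
monomial of an element $\kappa\in K$. Otherwise $uw$ would be the leading monomial
of $\kappa\cdot(w/w')\in\cN_2$.

Let $h_u$ be the number of monomials $w'$ of degree $k$ in the high variables such
that $uw'$ is standard and is not the leading monomial of an element of $K$. These
monomials $uw'$ avoid the $c(r)$ standard monomials lying in $C$. They also avoid
the $\ell-c(r)$ leading monomials of $K$, which are standard. Therefore
\[
\sum_uh_u\leq\min\bigl(\ell-c(r),\,c(r)\bigr)\leq\frac{\ell}{2}.
\]
Moreover $h_u\leq L:=\binom{N+k-1}{k}$, so $h_u=O(\nu^k)$. By
Lemma~\ref{lem:macaulay} and convexity, the number of free monomials in this case
is at most
\[
\sum_u\frac{(k!\,h_u)^{2+1/k}}{(2k+1)!}+O\Bigl(\sum_uh_u^2\Bigr)
\le g_k\!\left(\frac{\ell}{2L}\right)\frac{(k!\,L)^{2+1/k}}{(2k+1)!}
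+O(\ell\nu^k).
\]
Now $k!\,L=(1+o(1))N^k$, and $\log g_k(x)$ is a Lipschitz function of $\log x$. So
the right-hand side is $(1+o(1))\Psi$.

Substituting these counts into \eqref{eq:free} proves \eqref{eq:goal}.
\end{proof}

\subsection{Further consequences}

The $\ell$-th \emph{cactus variety} of the $d$-th Veronese embedding of
$\mathbb{P}^N$ is the closure of the union of the linear spans of its subschemes of
length at most $\ell$. It suffices to use Gorenstein subschemes \cite{BB}. For
$d=3$, $N\geq8$ and even $\ell$ with $18\leq\ell\leq2N$, it is shown in
\cite[Theorem~1]{BJMR} that its dimension is at least
\begin{equation}\label{eq:bjmr}
(N\ell+\ell-1)+\frac{\ell(\ell-2)(\ell-16)}{48}-1 .
\end{equation}

\begin{cor}\label{cor:cactus}
Let $\kk$ have characteristic zero. Let $\ell\geq\max(\ell_0,18)$,
$m=\lfloor\ell/2\rfloor-1$, $N\geq m$ and $d\geq3$. The $\ell$-th cactus variety
has dimension at most $N\ell+\ell-1+s(m)$. Equality holds if $d\geq2\ell$, and also
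if $\ell$ is even and $\ell\leq2N$.
\end{cor}

\begin{proof}
After adding reduced points we may use subschemes of length exactly $\ell$, and
each of them lies in an affine chart. Their spans have dimension at most $\ell-1$,
so the upper bound follows from Theorem~\ref{thm:exact}.

In a chart, the cone over the span of $\operatorname{Spec}S/I$ consists of the
restrictions to $S_{\leq d}$ of the functionals on $S/I$. Suppose that $d\geq2\ell$
and $I=\Ann(\varphi)$. Then $\varphi|_{S_{\leq d}}$ determines $I\cap S_{\leq\ell}$,
which is the radical of the pairing on $S_{\leq\ell}$. This space generates $I$, so
the restriction determines $(I,\varphi)$ and equality holds.

For even $\ell$, the number \eqref{eq:bjmr} equals $N\ell+\ell-1+s(m)$. This gives
equality for $d=3$. Restricting functionals from $S_{\leq d}$ to $S_{\leq3}$ shows
that the dimension for $d>3$ is at least as large.
\end{proof}

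\begin{remark}\label{rem:rigid}
The cubic terms that dominate our counts also obstruct rigidity. Let
$A=\Apolar(f)\in\cC(n,0,\eta)$, with $f$ in $n$ variables. The condition $q=0$ says
that $P_{\leq1}\subseteq\mm^2f$, and this persists for a general
$g\in f+P_{\leq3}$. We have $\mm^2g\equiv\mm^2f$ modulo $P_{\leq1}$, and
$\mm^ig\equiv\mm^if$ modulo constants for $i\geq3$. So $\Apolar(g)$ has the same
Hilbert function as $A$.

A given isomorphism type arises from a set of $g$ of dimension at most
$(n+1)\ell$, since $g$ is determined by $n$ generators and a functional. Hence, if
$\ell<(n+2)(n+3)/6$, then $A$ is not rigid and its Hilbert function has infinitely
many isomorphism types.
\end{remark}

\end{document}
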